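\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}
\newtheorem{Remark}{Remark}
\DeclareMathOperator{\df}{def}

\title{On the total chromatic number\\ of graphs of bounded clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that computing the total chromatic number is NP-hard on graphs of bounded clique-width.

The total chromatic number of a bipartite graph of maximum degree $\Delta$ is either $\Delta+1$ or $\Delta+2$. We prove that deciding whether it is $\Delta+1$ is NP-complete for bipartite graphs of clique-width at most 4, even when a 4-expression is given. The graphs we construct have shrub-depth at most 3, so the problem is also hard for bounded linear clique-width. This contrasts with the known polynomial algorithms for total colouring under bounded tree-width and for vertex colouring under bounded clique-width. We also show that the Conformability Conjecture, a proof of which was recently announced, implies a polynomial algorithm for clique-width at most 2.
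\end{abstract}

Total colouring was introduced by Behzad and by Vizing in the 1960s (see \cite{Yap}). One colours the vertices and the edges of a graph together, so that adjacent or incident elements receive different colours. A graph of maximum degree $\Delta$ needs at least $\Delta+1$ colours, and $\Delta+2$ colours suffice if it is bipartite. S\'anchez-Arroyo \cite{SA} proved that finding the exact number is NP-hard. McDiarmid and S\'anchez-Arroyo \cite{MSA} extended this to $\Delta$-regular bipartite graphs, for each fixed $\Delta\ge3$.

A standard response to such a result is to restrict attention to graphs that can be built with finitely many composition operations. There are two main classes of this kind:
\begin{itemize}
  \item graphs of bounded tree-width,
  \item graphs of bounded clique-width.
\end{itemize}
On the former, total colouring is solvable in polynomial time, by a 1999 theorem of Isobe, Zhou and Nishizeki \cite{IZN99}. The latter are more general and may be dense. They admit polynomial algorithms for all properties expressible in monadic second-order logic with quantification over vertex sets \cite{CMR}, and also for the chromatic number, edge domination and Hamiltonicity \cite{EGW,KR}, although these three problems are W[1]-hard when the width is the parameter \cite{FGLS}. To our knowledge, the complexity of total colouring had not been determined for any fixed bound $k\ge2$ on the clique-width.

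Our main result is that the problem is NP-complete for every $k\ge4$, already on bipartite graphs (Theorem~\ref{main}). The graphs we use also have bounded shrub-depth, a much stronger restriction than bounded clique-width. In the other direction, we show that the Conformability Conjecture yields a polynomial algorithm for $k=2$, that is, for cographs (Theorem~\ref{cographs}). The main result does not depend on that conjecture. We do not settle the case $k=3$.

The hardness proof uses a gadget of S\'anchez-Arroyo and McDiarmid \cite{SA,MSA}, which forces several edges to have the same colour. In their reductions, such gadgets carry colours along the edges of an arbitrary graph, and the result has unbounded width. We use a gadget to represent an \textit{integer}, namely the number of edges that leave it. A single complete bipartite graph then adds up these integers colour by colour and tests the sums. The counting behind this test is of the kind used by Behzad, Chartrand and Cooper \cite{BCC} and by Hilton \cite{Hilton} for complete and nearly complete bipartite graphs.

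Other problems are known to be NP-hard at small clique-width. Recent examples are the chromatic sum at clique-width 3 (Dallard, Paulusma and van Leeuwen \cite{DPL}) and capacitated vertex cover at linear clique-width 6 (Lampis and Vasilakis \cite{LV}). Our argument is independent of these results.

\section{Terminology and notation}

This section recalls the colouring notions and the width measures that appear in our statements.

\subsection{Graphs and colourings}

Graphs are finite, simple and undirected. We write $\Delta(G)$ for the maximum degree of $G$, $G[U]$ for the subgraph induced by a set $U$ of vertices, and $[n]$ for $\{1,\ldots,n\}$.

A \textit{total colouring} of $G$ assigns a colour to each vertex and each edge. Two adjacent vertices, two edges with a common end, and an edge and either of its ends must receive different colours. The least possible number of colours is the \textit{total chromatic number} $\chi''(G)$. We say that $G$ is of \textit{type~1} if $\chi''(G)=\Delta(G)+1$.

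We use two classical facts on bipartite graphs. The first is K\H{o}nig's theorem: the edges of a bipartite graph of maximum degree at most $d$ can be properly coloured with $d$ colours. With two more colours for the vertices, it gives $\chi''(G)\le\Delta(G)+2$ for bipartite $G$. The second is Hall's theorem. It implies in particular that a bipartite graph with $N$ vertices on each side and minimum degree at least $N/2$ has a perfect matching.

\subsection{Clique-width and shrub-depth}

A \textit{$k$-expression} builds a graph whose vertices carry labels from $[k]$. It starts from single labelled vertices and uses the following operations:
\begin{itemize}
  \item disjoint union;
  \item $\eta_{i,j}$ ($i\ne j$), which makes every vertex labelled $i$ adjacent to every vertex labelled $j$;
  \item $\rho_{i\to j}$, which changes every label $i$ into $j$.
\end{itemize}
The \textit{clique-width} of $G$ is the least $k$ such that some $k$-expression builds $G$. The graphs of clique-width at most 2 are the \textit{cographs} \cite{CO}. These are the graphs obtained from single vertices by disjoint unions and \textit{joins}, where the join of two graphs adds all edges between them. Such a decomposition of a cograph can be found in polynomial time \cite{CLS}.

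We need only one case of the notion of shrub-depth \cite{GHNOO}. A \textit{tree-model of depth 3} of a graph consists of a partition of its vertices into \textit{sorts}, a partition into \textit{blocks}, and a refinement of the latter into \textit{cells}. It is required that the adjacency of two distinct vertices be determined by their sorts, by whether they share a block, and by whether they share a cell. A class of graphs has \textit{shrub-depth at most 3} if its members have such models with a bounded number of sorts. Every such class has bounded linear clique-width, and its members have induced paths of bounded length only \cite{GHNOO}.

\section{Total colouring vs.\ width: known results}\label{known}

For tree-width, the situation is described by the following theorem of Isobe, Zhou and Nishizeki \cite{IZN99}.

\begin{Thm}\label{tw}
For each fixed $k$, the total chromatic number of a graph of tree-width at most $k$ can be computed in polynomial time.
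\end{Thm}

For clique-width, some information is available in special cases.

\paragraph{If the degree is bounded}
A class of graphs of bounded clique-width that excludes some $K_{r,r}$ as a subgraph has bounded tree-width \cite{GW}. So Theorem~\ref{tw} applies when both the clique-width and the degree are bounded. Unless $\mathrm{P}=\mathrm{NP}$, a reduction with a fixed number of colours, like those in \cite{SA,MSA}, cannot produce graphs of bounded clique-width.

\paragraph{If the graph is a bipartite cograph}
Its non-trivial components are then complete bipartite graphs. By \cite{BCC}, $K_{a,b}$ is of type~1 if $a\ne b$, and $\chi''(K_{a,a})=a+2$. Thus the problem is easy for bipartite graphs of clique-width at most 2.

\paragraph{If the degree exceeds half the order}
Here there is a conjectured characterization of type~1. The \textit{deficiency} of a graph $H$ is
$$\df(H)=\sum_{v\in V(H)}\bigl(\Delta(H)-d_H(v)\bigr).$$
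The graph $H$ is \textit{conformable} if it has a proper vertex colouring with $\Delta(H)+1$ colours in which at most $\df(H)$ colour classes, empty ones included, have a size whose parity differs from that of $|V(H)|$. Let us call \textit{obstruction} in $G$ a subgraph $H$ with $\Delta(H)=\Delta(G)$ such that either $H$ is not conformable, or $\Delta(G)$ is even and $H$ is $K_{\Delta(G)+1}$ with one edge subdivided once. The Conformability Conjecture is due to Chetwynd and Hilton \cite{CH}, and was amended by Hamilton, Hilton and Hind \cite{HHH}. We need only its restriction to large graphs.

\begin{quote}
(CC) There exists $N_0$ such that a graph $G$ with $N\ge N_0$ vertices and $\Delta(G)\ge (N+1)/2$ is of type~1 if and only if it contains no obstruction.
\end{quote}

A proof of the conjecture is announced in the preprint \cite{Conf}. We have not checked that proof, and we keep (CC) as an explicit hypothesis in Section~\ref{sec:cographs}, the only place where it is used.

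\section{Copiers and NP-completeness}

In this section we prove that Theorem~\ref{tw} does not extend to clique-width, unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Copiers}

Let $G$ be a graph of maximum degree $\Delta\ge3$. A \textit{copier} in $G$ is an induced subgraph $C$ isomorphic to $K_{\Delta-1,\Delta}$. We denote its sides by $X(C)$ and $Y(C)$, with $|X(C)|=\Delta-1$ and $|Y(C)|=\Delta$. A vertex of $X(C)$ has no neighbour outside $C$, and a vertex of $Y(C)$ has at most one. The vertices that do have such a neighbour are the \textit{ports} of $C$, and the edges leaving $C$ are its \textit{outer edges}.

The next lemma is essentially that of \cite{SA,MSA}. We include a proof.

\begin{Lemma}\label{copier}
Let $C$ be a copier in $G$, and fix a set of $\Delta+1$ colours.
\begin{enumerate}
  \item In every total colouring of $G$ with these colours, the outer edges of $C$ all have the same colour.
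  \item Let $\gamma$ be a colour, and let at most one colour be forbidden at each vertex of $Y(C)$. Suppose that no colour is forbidden at all of them. Then $C$ has a total colouring in which $\gamma$ is used only on $X(C)$, the vertices of $Y(C)$ have pairwise distinct colours, and none of them has its forbidden colour.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Each vertex of $X(C)$ sees every colour exactly once, on itself or on an incident edge. Each vertex of $Y(C)$ \textit{misses} exactly one colour, meaning that this colour is neither on the vertex nor on an incident edge of $C$. For a colour $c$, let $e_c$ be the number of edges of $C$ coloured $c$. Let $x_c$ and $y_c$ be the numbers of vertices coloured $c$ in $X(C)$ and $Y(C)$, and let $z_c$ be the number of vertices of $Y(C)$ that miss $c$. Then
$$e_c+x_c=\Delta-1\qquad\text{and}\qquad e_c+y_c+z_c=\Delta.$$
If $x_c>0$, then $y_c=0$, and so $z_c=x_c+1$. Suppose that $r$ colours occur on $X(C)$. Summing over them gives $\Delta-1+r\le\sum_c z_c=\Delta$. Hence $r=1$, and the colour of $X(C)$ is missed by all $\Delta$ vertices of $Y(C)$. It is the only colour available for an outer edge.

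(2) Each vertex of $Y(C)$ may take at least $\Delta-1$ of the $\Delta$ colours other than $\gamma$, and each of these colours is allowed at some vertex. By Hall's theorem, we can assign them bijectively to $Y(C)$ while respecting the constraints. Identify these colours with the integers modulo $\Delta$, and number the vertices of $X(C)$ from $1$ to $\Delta-1$. Give the colour $k+\ell$ to the edge between the vertex of $Y(C)$ coloured $k$ and the $\ell$-th vertex of $X(C)$. Finally, give the colour $\gamma$ to all vertices of $X(C)$.
\end{proof}

We refer to the common colour of the outer edges as the \textit{colour of the copier}.

\begin{Example}\label{ex}
Two copiers joined by an edge have the same colour. Two copiers with a common outside neighbour have different colours.
\end{Example}

Our main result is the following.

\begin{Thm}\label{main}
Deciding whether a graph is of type~1 is NP-complete for connected bipartite graphs of clique-width at most 4, even if a 4-expression is part of the input. The problem is also NP-complete on a class of regular bipartite graphs of shrub-depth at most 3.
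\end{Thm}

\begin{Remark}
The number of colours grows with the input in both statements. As we saw in Section~\ref{known}, this cannot be avoided unless $\mathrm{P}=\mathrm{NP}$.
\end{Remark}

Rank-width is at most clique-width \cite{OS}. Together with the properties of shrub-depth recalled above, this gives the following consequence.

\begin{Cor}
There are constants $k$ and $\ell$ such that computing $\chi''$ is NP-hard for regular bipartite graphs that have linear clique-width at most $k$ and no induced path on $\ell$ vertices. Unless $\mathrm{P}=\mathrm{NP}$, there is no function $f$ such that $\chi''$ can be computed in time $O(N^{f(w)})$ on $N$-vertex graphs of clique-width $w$, or of rank-width $w$.
\end{Cor}

\subsection{Proof of Theorem~\ref{main}}

A \textit{packing instance} consists of positive integers $a_1,\ldots,a_n,B$ and $m\ge2$, written in unary, such that $a_i\le B$ for each $i$ and $\sum_i a_i=mB$. A \textit{solution} is a map $f\colon[n]\to[m]$ such that $\sum_{f(i)=j}a_i=B$ for each $j\in[m]$. The instance is \textit{normalized} if $B$ and all the $a_i$ are multiples of $m+1$. Theorem~\ref{main} rests on the following statement, which is proved in Section~\ref{sec:reduction}.

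\begin{Thm}\label{reduction}
From a normalized packing instance, one can compute in polynomial time a connected bipartite graph $G$, a 4-expression for $G$, and a regular bipartite graph $G^*$, such that the following are equivalent:
\begin{itemize}
  \item the instance has a solution;
  \item $G$ is of type~1;
  \item $G^*$ is of type~1.
\end{itemize}
Moreover, the class of all the graphs $G$ and $G^*$ has shrub-depth at most 3.
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{main}]
A total colouring can be verified in polynomial time, so the problem is in NP. Deciding whether a packing instance has a solution is NP-hard. Indeed, the special case where $n=3m$ and $B/4<a_i<B/2$ for each $i$ is \textsc{3-Partition}, which is NP-complete even in unary notation \cite{GJ}. Multiplying $B$ and the $a_i$ by $m+1$ normalizes an instance and leaves its solutions unchanged. Both assertions now follow from Theorem~\ref{reduction}.
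\end{proof}

\subsection{Proof of Theorem~\ref{reduction}}\label{sec:reduction}

Fix a normalized packing instance, and let
$$\Delta=mB+1.$$
Note that $B\ge m+1\ge3$. We think of the $a_i$ as the sizes of $n$ items, to be placed in $m$ bins of capacity $B$. Each item and each bin will be represented by a copier, and an item will go into the bin that has the same colour.

\subsubsection{Encoding a packing instance}

We start with a complete bipartite graph, the \textit{core}, whose sides are
$$P=P_1\sqcup\cdots\sqcup P_n\qquad\text{and}\qquad Q=Q_0\sqcup Q_1\sqcup\cdots\sqcup Q_m.$$
Here $|P_i|=a_i$ for $i\in[n]$, $|Q_j|=B-1$ for $j\in[m]$, and $|Q_0|=m-1$. Thus
$$|P|=mB=\Delta-1\qquad\text{and}\qquad|Q|=mB-1=\Delta-2.$$
The graph $G$ consists of the core, one further vertex $h$, and the following pairwise disjoint copies of $K_{\Delta-1,\Delta}$ with their outer edges:
\begin{itemize}
  \item for each $i\in[n]$, a copier $I_i$ with $a_i$ ports, joined to $P_i$ by a perfect matching;
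  \item for each $j\in[m]$, a copier $J_j$ with $B$ ports, of which one is adjacent to $h$ and the others are joined to $Q_j$ by a perfect matching;
  \item a copier $S$ with $\Delta$ ports, of which one is called $s$ and the others are joined to $P$ by a perfect matching;
  \item a copier $T$ with two ports $t$ and $t'$, where $t$ is adjacent to $h$ and $t'$ is adjacent to $s$.
\end{itemize}

Each vertex of $P$ has $\Delta-2$ neighbours in the core and two outside it. Each vertex of $Q$ has $\Delta-1$ neighbours in the core and at most one outside it. The vertex $h$ has degree $m+1<\Delta$. Therefore $\Delta(G)=\Delta$.

The graph $G$ is connected and has polynomial size. It is bipartite, one side being
$$P\ \cup\ X(S)\ \cup\ Y(T)\ \cup\ \bigcup_i X(I_i)\ \cup\ \bigcup_j Y(J_j).$$
The only purpose of $T$ is to avoid the odd cycles that an edge from $h$ to $s$ would create.

\subsubsection{From a colouring to a solution}\label{sound}

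Suppose that $G$ has a total colouring with $\Delta+1$ colours. By Lemma~\ref{copier}, each copier has a colour. Let $\alpha_i$, $\beta_j$ and $\gamma$ be the colours of $I_i$, $J_j$ and $S$. As in Example~\ref{ex}, $T$ has colour $\gamma$, the colours $\gamma,\beta_1,\ldots,\beta_m$ are pairwise distinct, and $\alpha_i\ne\gamma$ for each $i$. Let us call \textit{ordinary} the $\Delta-m$ colours other than $\gamma,\beta_1,\ldots,\beta_m$.

For a colour $c\ne\gamma$, let $u(c)$ be the number of vertices of $P$ that are not incident with a core edge of colour $c$. A vertex of $P$ is incident with $\Delta-2$ core edges. Their colours are distinct, and they differ from $\gamma$, which is on the edge leading to $S$. So this vertex is counted in $u(c)$ for exactly two of the $\Delta$ colours $c\ne\gamma$, and
\begin{equation}\label{sum}
  \sum_{c\ne\gamma}u(c)=2mB.
\end{equation}
The core edges of a given colour form a matching, and those of colour $\beta_j$ avoid $Q_j$. Hence
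$$u(c)\ge|P|-|Q|=1\quad\text{for ordinary $c$},\qquad u(\beta_j)\ge|P|-|Q\setminus Q_j|=B.$$
These lower bounds add up to $(\Delta-m)+mB=2mB-(m-1)$. By (\ref{sum}), none of them is exceeded by more than $m-1$, that is,
\begin{equation}\label{upper}
  u(c)\le m\quad\text{for ordinary $c$},\qquad u(\beta_j)\le B+m-1.
\end{equation}

Now let $w(c)=\sum_{\alpha_i=c}a_i$. If $\alpha_i=c$, then every vertex of $P_i$ has an edge of colour $c$ leading to $I_i$, and so it has no core edge of that colour. Thus $w(c)\le u(c)$. Since $w(c)$ and $B$ are multiples of $m+1$, (\ref{upper}) shows that $w(c)=0$ for ordinary $c$ and that $w(\beta_j)\le B$ for each $j$.

It follows that each $\alpha_i$ is equal to $\beta_{f(i)}$ for some $f(i)\in[m]$. The $m$ numbers $w(\beta_j)$ then have sum $mB$, so they are all equal to $B$. Therefore $f$ is a solution.

\subsubsection{From a solution to a colouring}\label{complete}

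Conversely, let $f$ be a solution. For $j\in[m]$, let $R_j$ be the union of the $P_i$ such that $f(i)=j$, so that $|R_j|=B$. We use the colours $0,1,\ldots,\Delta$.

We first colour the outer edges. Those of $S$ and $T$ get colour $0$, those of $I_i$ get colour $f(i)$, and those of $J_j$ get colour $j$. Adjacent outer edges receive different colours.

Next we choose pairwise disjoint sets of core edges $M_1,\ldots,M_m$, where $M_j$ is a perfect matching between $P\setminus R_j$ and $Q\setminus Q_j$. This can be done one matching at a time. Indeed, both sets have $(m-1)B\ge2(m-1)$ elements, and the earlier matchings use at most $m-1$ edges at each vertex. So each vertex of one set is still joined to at least half of the other set, and Hall's theorem applies. We give colour $j$ to the edges of $M_j$. The core vertices incident with an outer edge of colour $j$ are exactly those of $R_j\cup Q_j$, so no conflict arises.

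In the graph formed by the remaining core edges, the vertices of $P\cup Q_0$ have degree $\Delta-m-1$ and those of $Q\setminus Q_0$ have degree $\Delta-m$. By K\H{o}nig's theorem, we can colour these edges properly with the $\Delta-m$ colours $m+1,\ldots,\Delta$. At each vertex of $P$, one of these colours is unused, and we give it to the vertex. We give colour $0$ to the vertices of $Q$, none of which is incident with an edge of colour $0$. We give colour $\Delta$ to $h$, whose edges have colours $0,\ldots,m$.

It remains to colour the copiers themselves. We treat them one after the other, starting with $S$, by Lemma~\ref{copier}(2). In each case $\gamma$ is the colour of the outer edges, and at each port we forbid the colour of its outside neighbour, if that neighbour is already coloured. The hypothesis of the lemma holds: when $S$ is treated nothing is forbidden at $s$, and every other copier has fewer than $\Delta$ ports. We obtain a total colouring of $G$ with $\Delta+1$ colours.

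\subsubsection{$G$ has clique-width at most 4}\label{expression}

We build two labelled graphs $G_1$ and $G_2$, for the items and for the bins, and then combine them.

For each $i\in[n]$, take the disjoint union of
\begin{itemize}
  \item $a_i$ paths on three vertices, labelled $1,2,3$ in this order (a port of $I_i$, a vertex of $P_i$ and a port of $S$);
  \item $\Delta-a_i$ vertices labelled 1 (the rest of $Y(I_i)$);
  \item $\Delta-1$ vertices labelled 4 (the set $X(I_i)$).
\end{itemize}
Apply $\eta_{1,4}$ and then $\rho_{1\to4}$. Let $G_1$ be the disjoint union of the $n$ resulting graphs. In $G_1$, the vertices of $P$ have label 2, those of $Y(S)\setminus\{s\}$ have label 3, and all others have label 4.

For each $j\in[m]$, take the disjoint union of
\begin{itemize}
  \item $B-1$ edges with ends labelled 1 and 2 (a vertex of $Q_j$ and a port of $J_j$);
  \item one vertex labelled 3 (the port of $J_j$ adjacent to $h$);
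  \item $\Delta-B$ vertices labelled 2 (the rest of $Y(J_j)$);
  \item $\Delta-1$ vertices labelled 4 (the set $X(J_j)$).
\end{itemize}
Apply $\eta_{2,4}$, $\eta_{3,4}$ and then $\rho_{2\to4}$. Form the disjoint union of the $m$ resulting graphs and of the vertices of $Q_0$, labelled 1. Then go through the rows of the following table in order. For each row, add the indicated vertices with the indicated label, apply $\eta_{2,3}$, and apply the indicated relabelling.
$$\begin{array}{l|c|c}
  \text{new vertices} & \text{label} & \text{relabelling}\\ \hline
  h & 2 & \rho_{3\to4}\\
  t & 3 & \rho_{2\to4}\\
  X(T) & 2 & \rho_{3\to4}\\
  Y(T)\setminus\{t,t'\} & 3 & \rho_{3\to4}\\
  t' & 3 & \rho_{2\to4}\\
  s & 2 & \rho_{3\to4}
\end{array}$$
These steps create exactly the edges at $h$, the edges of $T$ and the edge $t's$. Apply $\rho_{2\to3}$ and call the result $G_2$. In $G_2$, the vertices of $Q$ have label 1, $s$ has label 3, and all others have label 4.

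Finally, take the disjoint union of $G_1$ and $G_2$. Apply $\eta_{1,2}$, which creates the core, and then $\rho_{1\to4}$. Add the vertices of $X(S)$ with label 1 and apply $\eta_{1,3}$, which creates the edges of $S$. This is a 4-expression for $G$, and it can be written down in polynomial time.

\subsubsection{A tree-model of depth 3}\label{model}

The blocks are the vertex sets of the $n+m$ graphs built above for the individual items and bins, together with one block containing all remaining vertices. The cells are the three-vertex paths and the single edges listed in Section~\ref{expression}, and every other vertex is a cell by itself. There are 15 sorts:
\begin{itemize}
  \item $P$ and $Q$;
  \item $\bigcup_iX(I_i)$ and $\bigcup_iY(I_i)$;
  \item $\bigcup_jX(J_j)$, the set of neighbours of $h$ in $\bigcup_jY(J_j)$, and the rest of $\bigcup_jY(J_j)$;
  \item $X(S)$, $Y(S)\setminus\{s\}$, $X(T)$ and $Y(T)\setminus\{t,t'\}$;
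  \item $\{h\}$, $\{s\}$, $\{t\}$ and $\{t'\}$.
\end{itemize}
A vertex of the core and a vertex outside the core are adjacent exactly when they share a cell. A vertex of $\bigcup_iX(I_i)$ and a vertex of $\bigcup_iY(I_i)$ are adjacent exactly when they share a block, and the same holds for the $J_j$. In all other cases, adjacency depends only on the two sorts. So this is a tree-model of depth 3.

\subsubsection{Making the graph regular}

Outside the copiers, the vertices of degree less than $\Delta$ are $h$ and those of $Q_0$. Attach to each of them as many new one-port copiers as are needed to raise its degree to $\Delta$, and call the result $G'$. We say that a vertex is \textit{idle} if it lies in $Y(C)$ for one of our copiers $C$ and is not a port. In $G'$, the idle vertices have degree $\Delta-1$ and all others have degree $\Delta$. Let $G^*$ consist of two copies of $G'$, with an edge between the two copies of each idle vertex. Then $G^*$ is $\Delta$-regular. It is bipartite, as one sees by exchanging the two sides in the second copy.

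Since $G$ is a subgraph of $G^*$ with the same maximum degree, $G$ is of type~1 if $G^*$ is. Conversely, suppose that the instance has a solution, and colour $G$ as in Section~\ref{complete}. At $h$ and at each vertex of $Q_0$, give the new edges the colours that are not yet on the vertex or on its edges. Lemma~\ref{copier}(2) completes this to a total colouring of $G'$, which we use on the first copy.

On the second copy, use the same colours for all vertices and edges that do not lie inside a copier. Give each edge between the two copies the colour of the corresponding copier. Then colour the copiers of the second copy as in Section~\ref{complete}, again starting with $S$. Nothing is forbidden at $s$, as before. Every other copier has at most $B\le\Delta-2$ ports in $G'$, hence at least two idle vertices. Their counterparts in the first copy have distinct colours, so Lemma~\ref{copier}(2) applies. Thus $G^*$ is of type~1.

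We extend the model of Section~\ref{model} to $G'$ as follows. Each new copier is a new block. Each vertex of $Q_0$ is moved to the block of its copier, where it forms a cell with the port; the other new vertices are singleton cells. The new vertices receive new sorts, which record whether their copier is attached to $h$ or to $Q_0$, and whether they are ports, idle vertices or neither. We also split the old sorts so as to separate the idle vertices from the others. For $G^*$, we merge each block and each cell with its copy, and we let the sort of a vertex also record the copy it belongs to. Two vertices in different copies are then adjacent exactly when they are idle and share a cell. The number of sorts is still bounded by an absolute constant.

The proof of Theorem~\ref{reduction} is now complete.

\section{The case of cographs}\label{sec:cographs}

A connected cograph has maximum degree at least half its order, unless it is a single vertex. This brings it essentially within the scope of (CC).

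\begin{Thm}\label{cographs}
If {\rm(CC)} holds, then the total chromatic number of a cograph can be computed in polynomial time.
\end{Thm}

To apply (CC), we must search for an obstruction among exponentially many subgraphs. We first observe that every obstruction $H$ satisfies
\begin{equation}\label{defbound}
  \df(H)\le\Delta(H).
\end{equation}
Indeed, every graph $H$ has a proper vertex colouring with $\Delta(H)+1$ colours, so it is conformable if $\df(H)\ge\Delta(H)+1$; and the subdivided complete graph has deficiency $\Delta(H)-2$. In a join, this almost determines the vertex set of $H$.

\begin{Lemma}\label{few}
Let $G$ be the join of two non-empty graphs, with $\Delta=\Delta(G)\ge32$. Let $D$ be the set of vertices of degree at least $\Delta/2$. Then the vertex set of every obstruction in $G$ differs from $D$ in at most five vertices.
\end{Lemma}

\begin{proof}
Let $U$ be the vertex set of an obstruction, so that $|U|\ge\Delta+1$. By (\ref{defbound}), at most one vertex of $U$ lies outside $D$, and at most $\Delta$ edges of $G$ leave $U$.

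Let $V_1$ and $V_2$ be the two parts of the join, and let $r_i=|V_i\setminus U|$. Each part has at most $\Delta$ vertices. Hence $|U\cap V_2|=|U|-|V_1|+r_1\ge r_1$, and likewise $|U\cap V_1|\ge r_2$. So at least $r_1^2+r_2^2$ edges leave $U$, and
$$r_1+r_2\le\sqrt{2\Delta}\le\Delta/4.$$
Each vertex of $D\setminus U$ therefore has at least $\Delta/4$ neighbours in $U$, and there are at most four such vertices.
\end{proof}

\begin{Lemma}\label{dp}
Conformability of cographs can be decided in polynomial time.
\end{Lemma}

\begin{proof}
For a cograph $F$, let $\Pi(F)$ be the set of pairs $(o,e)$ such that $V(F)$ can be partitioned into $o$ independent sets of odd size and $e$ non-empty independent sets of even size. We compute this set along a decomposition of $F$. For a single vertex, it is $\{(1,0)\}$.

In the join of $F_1$ and $F_2$, each independent set lies in one of the two graphs. So $\Pi(F)$ consists of the sums of a pair $(o_1,e_1)\in\Pi(F_1)$ and a pair $(o_2,e_2)\in\Pi(F_2)$.

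In the disjoint union, a partition is obtained from partitions of $F_1$ and $F_2$ by merging disjoint pairs of classes, one from each side. Suppose that we merge $i$ odd--odd, $j$ odd--even, $k$ even--odd and $\ell$ even--even pairs. This is possible exactly when $i+j\le o_1$, $k+\ell\le e_1$, $i+k\le o_2$ and $j+\ell\le e_2$, and it yields the pair
$$(o_1+o_2-2i,\ e_1+e_2+i-j-k-\ell).$$
All these numbers are at most $|V(F)|$, so the computation takes polynomial time.

Finally, $F$ is conformable if and only if some $(o,e)\in\Pi(F)$ satisfies $o+e\le\Delta(F)+1$ and, in addition, $o\le\df(F)$ if $|V(F)|$ is even, or $\Delta(F)+1-o\le\df(F)$ if $|V(F)|$ is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cographs}]
Components can be treated separately, and those of bounded order by exhaustive search. So let $G$ be a connected cograph with $N\ge\max(N_0,64)$ vertices. Then $G$ is a join, and $\Delta=\Delta(G)\ge N/2\ge32$.

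We first check that $\chi''(G)\le\Delta+2$. Attach a new vertex of degree 1 to a vertex $v$ of degree $\Delta$. The resulting graph $G^+$ has $N+1$ vertices and maximum degree $\Delta+1\ge(N+2)/2$, so (CC) applies to it. A subgraph of $G^+$ of maximum degree $\Delta+1$ contains $v$ and all its neighbours. Its deficiency is at least $2\Delta$, since the new vertex contributes $\Delta$ and each of the other $\Delta$ neighbours contributes at least 1. By (\ref{defbound}), $G^+$ contains no obstruction. Thus $\chi''(G)\le\chi''(G^+)=\Delta+2$.

It remains to decide whether $G$ is of type~1. If $\Delta=N/2$, then $G=K_{\Delta,\Delta}$ and the answer is no. Otherwise $\Delta\ge(N+1)/2$, and by (CC) it suffices to look for an obstruction. Lemma~\ref{few} leaves $O(N^5)$ candidates $U$ for its vertex set.

If $\Delta$ is even, we test whether $U$ carries a subdivided $K_{\Delta+1}$ by trying all choices for the subdividing vertex and its two neighbours. Next, suppose that $H$ has vertex set $U$ and maximum degree $\Delta$. Then $\Delta(G[U])=\Delta$, $\df(G[U])\le\df(H)$, and every proper vertex colouring of $G[U]$ is proper for $H$. So if $H$ is not conformable, neither is $G[U]$. It is therefore enough to apply Lemma~\ref{dp} to those cographs $G[U]$ that have maximum degree $\Delta$.
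\end{proof}

\subsection*{Conclusions}

Total colouring is NP-hard on graphs of clique-width at most $k$ for every $k\ge4$. For $k\le2$ it is polynomial in the bipartite case, and also in general if (CC) holds. The case $k=3$ remains open, even for bipartite distance-hereditary graphs. Our expression uses its fourth label to attach a vertex to two different copiers, and to attach a copier both to the core and to $h$. We do not see how to do without these connections.

One may also ask about graphs of bounded modular-width, that is, graphs whose modular decomposition involves only prime graphs of bounded order. A connected graph of this kind has maximum degree linear in its order, so it contains only a bounded number of disjoint copiers. Our reduction does not apply there, and the threshold in (CC) is too high to cover these graphs.

Finally, Theorem~\ref{cographs} computes the number of colours without producing a colouring. Finding an optimal total colouring of a cograph along these lines would require an algorithmic form of (CC).

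\end{document}
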